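\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{subsection}

\def\CH{{\mathcal H}}
\def\CO{{\mathcal O}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fn{{\mathfrak n}}
\def\fq{{\mathfrak q}}
\def\fr{{\mathfrak r}}
\def\fz{{\mathfrak z}}
\def\eps{{\varepsilon}}
\def\1{{\mathbf 1}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Heat kernel transform]
{The heat kernel transform for simply connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
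The image of the heat kernel transform $\CH_t$ is determined for every simply
connected Lie group with a left-invariant metric. It is described by a
principal value integral against a single signed weight, with no direct sum and
no completion. The image is an ordinary weighted Bergman space for some metric
if and only if the group is a semidirect product $V\rtimes K$, where $K$ is of
compact type and acts orthogonally on the Euclidean space $V$.
\end{abstract}

\maketitle

\section{Introduction}

On $\R^n$, on compact Lie groups and on compact symmetric spaces, the heat
operator followed by analytic continuation maps $L^2$ onto a Bergman space with
a positive weight (cf.\ \cite{B,H1,St}). The same holds for motion groups
\cite{Se}. Kr\"otz, Thangavelu and Xu \cite{KTX} discovered that the Heisenberg
group behaves differently. There no invariant non-negative weight gives the
norm. Their main theorem writes the image as a direct sum of two spaces, each
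the completion of a space defined by a principal value integral against its own
signed weight.

Later descriptions of the image use explicit harmonic analysis. They apply a
pseudo-differential operator to orbital integrals (\cite{KOS} for non-compact
symmetric spaces, \cite{T1} for the Heisenberg group), continue an integral
analytically in the radius of a tube (\cite{HM} for symmetric spaces of complex
type), or use the group Fourier transform (\cite{DT} for H-type groups). We
know of no description by a weight for general nilpotent groups, and of no
criterion for the existence of a positive weight. This paper gives both, for
all simply connected Lie groups.

Let $G$ be a simply connected Lie group with Lie algebra $\fg$ and a
left-invariant metric, and let $k_t$ be the heat kernel. For $f\in L^2(G)$ the
function $f*k_t$ continues holomorphically to a tube
$\Xi_r=\{g\exp(iY):g\in G,\ |Y|<r\}$. This defines the {\it heat kernel
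transform}
$$\CH_t:L^2(G)\to\CO(\Xi_r),\qquad f\mapsto f*k_t\,.$$
For nilpotent $G$ we show that one may take $r=\infty$, so that $\Xi_r=G_\C$.
Choose any radii $R_j\nearrow r$ and put $K_j=\Xi_{R_j}$. Write
$\CO^2_{\rm loc}(\Xi_r)$ for the holomorphic functions which are square
integrable on each $K_j$. Our main result, Theorem \ref{thm:main}, provides
{\it one} smooth, real, left-invariant weight $W_t$ such that
\begin{equation}\tag{1.1}\label{main}
\im\CH_t=\Big\{F\in\CO^2_{\rm loc}(\Xi_r):\
\lim_{j\to\infty}\int_{K_j}|F(z)|^2\,W_t(z)\,dz<\infty\Big\}\,.
\end{equation}
The limit exists in $[0,\infty]$ for every $F\in\CO^2_{\rm loc}(\Xi_r)$, and it
equals $\|f\|_2^2$ if $F=\CH_tf$. Already for the Heisenberg group this removes
both the splitting and the completion from the theorem of \cite{KTX}.

One would prefer a positive weight and an ordinary integral. We determine the
groups on which this is possible. Say that $G$ is of {\it motion type} if
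\begin{equation}\tag{1.2}\label{motion}
\fg=V\rtimes\fk\,,
\end{equation}
where $\fk$ is a compact Lie algebra (a center is allowed) and $V$ is an
abelian ideal on which $\fk$ acts by skew-symmetric maps for some inner
product. Theorem \ref{thm:class} states that $\im\CH_t$ is a weighted Bergman
space for some left-invariant metric and some $t$ {\it if and only if $G$ is of
motion type}. Here the weight may be any positive Radon measure on any
complexification. It need not be invariant, and no relation between the norms
is assumed. In particular a nilpotent group has a Bergman image only if it is
abelian. On every group not of motion type, both the changes of sign and the
principal value in \eqref{main} are unavoidable.

The results have two limitations. Unlike the weights of \cite{KTX}, our $W_t$
has no closed formula: it is produced by a recursion and depends on the radii
$R_j$. Also, Theorem \ref{thm:class} classifies groups. We do not decide which
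metrics on a group of motion type have a Bergman image.

\medskip
The paper is arranged as follows. Section 2 contains the estimates needed for
analytic continuation, and Section 3 introduces the transform. In Section 4 we
show that a Bergman image forces a Bernstein inequality for averages of
products of heat kernels. The reason is that an approximate square root of such
an average must lie in the image again. In Section 5 we show that this
inequality contradicts Hardy's uncertainty principle unless $G$ is of motion
type. Section 6 completes the classification and proves \eqref{main}. In the
appendix the square root argument is carried out explicitly on the Heisenberg
group.

\section{The heat kernel on a Lie group}

\subsection{Notation}

Throughout, $G$ is connected and simply connected, $N=\dim G$, and $\1$ is the
identity. An inner product on $\fg$ defines a left-invariant metric. We write
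$dg$ for its volume, a left Haar measure, and $|g|$ for the distance from $\1$
to $g$. The volume of $\{|g|\le R\}$ grows at most exponentially in $R$, and
$\|\Ad(g)\|\le e^{C|g|}$. The letters $c,C$ denote positive constants which may
change from line to line.

Let $G_\C$ be the simply connected complex group with Lie algebra $\fg_\C$, and
$\iota:G\to G_\C$ the canonical homomorphism. As a complex manifold $G_\C$ is
the product of a vector space and a semisimple algebraic group, so it is Stein.
Put $B_r=\{Y\in\fg:|Y|<r\}$ and $\Xi_r=G\times B_r$. For small $r$ the map
$(g,Y)\mapsto\iota(g)\exp(iY)$ is a local diffeomorphism, and it makes $\Xi_r$
a complex manifold on which $G$ acts from the left. We write $g\exp(iY)$ for
$(g,Y)$, and $dz=dg\,dY$. If $G$ is nilpotent, then $\Xi_\infty=G_\C$ and $dz$
is a Haar measure.

Set $\tau(g)F=F(g^{-1}\cdot)$, and let $\rho$ be the unitary right regular
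representation on $L^2(G)$. For $X\in\fg$ the operator $d\rho(X)$ differs from
the left-invariant vector field $\tilde X$ by a real constant, which depends
linearly on $X$.

\subsection{The heat kernel}\label{ss:heat}

If $X_1,\dots,X_N$ is an orthonormal basis of $\fg$, the Laplace--Beltrami
operator has the form
$$\Delta=\sum_j\tilde X_j^2+\tilde X_0=\sum_jd\rho(X_j)^2-c_0$$
with $X_0\in\fg$ and $c_0\ge0$. We have $e^{s\Delta}f=f*k_s$, where
$$(f*k_s)(g)=\int_Gf(h)k_s(h^{-1}g)\,dh=\int_Gf(gh)k_s(h)\,dh\,.$$
We use the following standard facts (see \cite{R}). The kernel $k_s$ is
positive with integral one, $k_s(g^{-1})=k_s(g)$, and
$k_s(g)\le C_se^{-c_s|g|^2}$. For every continuous Banach representation $\pi$
of $G$, the operators $\int_Gk_s(g)\pi(g)\,dg$ form a strongly continuous
holomorphic semigroup. In particular they are injective and have dense range.

Put $\Lambda=(1-\Delta)^{1/2}$. By Nelson \cite{N}, the smooth vectors of
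$\rho$ are the vectors in the domains of all powers of $\Lambda$, and the graph
norms of these powers give their topology. Moreover, for unit vectors
$X,X'\in\fg$,
\begin{equation}\label{ell}
\|d\rho(X)v\|\le\|\Lambda v\|\,,\qquad
\|d\rho(X)d\rho(X')v\|\le C\|\Lambda^2v\|\,.
\end{equation}
The first assertion of the next lemma is the analytic domination of Nelson and
Goodman \cite{N,G1}. For the second we insert weights into their argument.
(That nilpotent groups have a dense set of entire vectors is classical; see
\cite{G2}.)

\begin{lem}\label{lem:dom}
There are $\beta,C>0$ such that
$$\|d\rho(Y_1)\cdots d\rho(Y_m)v\|\le C\beta^m\,m!\,\|e^{C\Lambda}v\|$$
for all $m\ge0$, all unit vectors $Y_i\in\fg$ and all $v$ in the domain of
$e^{C\Lambda}$. If $G$ is nilpotent, this holds for every $\beta>0$, with $C$
depending on $\beta$.
\end{lem}

\begin{proof}
We drop $d\rho$ from the notation. Suppose first that $\fg$ is nilpotent, with
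descending central series $\fg=\fg_1\supset\fg_2\supset\cdots$. Choose the
orthonormal basis so that each $\fg_l$ is spanned by part of it. Let the
{\it level} $l(j)$ be the largest $l$ with $X_j\in\fg_l$. For $0<\eps<1$ put
$$\eps_l=\eps^{4^l},\qquad\hat X_j=X_j/\eps_{l(j)},\qquad
a_m(v)=\max_{j_1,\dots,j_m}\|\hat X_{j_1}\cdots\hat X_{j_m}v\|\,.$$
The bracket $[X_i,X_j]$ involves only levels greater than both $l(i)$ and
$l(j)$. Hence $[\hat X_i,\hat X_j]$ is a combination of the $\hat X_k$ with
coefficients $O(\eps)$. Likewise $[\Lambda^2,\hat X_j]$ is a combination of
products $\hat X_i\hat X_k$ with coefficients $O(\eps_{l(j)}^3)$.

In a word of length $m\ge2$, move two letters of lowest level to the front.
This takes at most $2m$ transpositions, so the error is at most
$C\eps m\,a_{m-1}(v)$. We arrive at a word $\hat X_i\hat X_jw$, where all
letters of $w$ have level at least $l=\max(l(i),l(j))$. By \eqref{ell},
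\begin{align*}
\|\hat X_i\hat X_jwv\|
&\le C\eps_l^{-2}\big(\|w\Lambda^2v\|+\|[\Lambda^2,w]v\|\big)\\
&\le C\eps_l^{-2}a_{m-2}(\Lambda^2v)+C\eps_l\,m\,a_{m-1}(v)\,.
\end{align*}
Thus, with $C_1$ independent of $\eps$,
\begin{equation}\label{rec}
a_m(v)\le C_\eps\,a_{m-2}(\Lambda^2v)+C_1\eps\,m\,a_{m-1}(v)\,.
\end{equation}
For arbitrary $\fg$ the same computation, with $\hat X_j=X_j$ and no
reordering, gives \eqref{rec} with $\eps=1$.

Put $\beta_0=2C_1\eps$ and $\gamma=\beta_0/\sqrt{2C_\eps}$. We claim that
$$a_m(\Lambda^{2j}v)\le C'_\eps\,\beta_0^m\gamma^{2j}(m+2j)!\,
\|e^{\Lambda/\gamma}v\|\qquad(m,j\ge0)\,.$$
For $m=0,1$ this follows from \eqref{ell} and
$\|\Lambda^nv\|\le n!\,\gamma^n\|e^{\Lambda/\gamma}v\|$. For $m\ge2$ it follows
by induction, since each term on the right of \eqref{rec} contributes at most
half of the claimed bound. The case $j=0$ gives the lemma with
$\beta=\sqrt N\beta_0$.
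\end{proof}

\section{The heat kernel transform}

\subsection{Definition and first properties}

Fix $t>0$.

\begin{prop}\label{prop:ext}
There is $r_0\in(0,\infty]$, independent of $t$, such that every
$F\in e^{t\Delta}L^2(G)$ extends holomorphically to $\Xi_{r_0}$. For each
$R<r_0$ there is $C$ with
\begin{equation}\label{tube}
\|F(\cdot\exp(iY))\|_\infty+\|F(\cdot\exp(iY))\|_2\le C\|e^{C\Lambda}F\|_2
\qquad(|Y|\le R)\,.
\end{equation}
If $G$ is nilpotent, one can take $r_0=\infty$.
\end{prop}

\begin{proof}
Lemma \ref{lem:dom} remains true with $\tilde Y_i$ in place of $d\rho(Y_i)$,
because $\sum_l\binom ml c^{m-l}\beta^ll!\le e^{c/\beta}\beta^mm!$. By the local
Sobolev inequality and left invariance, it also holds with the supremum norm on
the left and $2\beta$ in place of $\beta$. So the Taylor series of
$Z\mapsto F(g\exp Z)$ converges for $Z\in\fg_\C$ with $|Z|\le1/(4\beta)$, both
uniformly in $g$ and in $L^2(G)$. For real $Z$ it represents the function. This
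gives the extension and the estimate. In the nilpotent case $\beta$ is
arbitrarily small.
\end{proof}

We use the same letter for a function and its extension. For $r\le r_0$ we
obtain the injective, left-equivariant map
$$\CH_t:L^2(G)\to\CO(\Xi_r),\qquad f\mapsto f*k_t\,.$$
Its image is a Hilbert space under $\|\CH_tf\|_t=\|f\|_2$, and $\tau$ acts
unitarily on it. Restriction to $G$ identifies it with $e^{t\Delta}L^2(G)$.
From now on we abbreviate $k=k_{2t}=\CH_tk_t$.

\begin{lem}\label{lem:k}
\leavevmode
\begin{enumerate}
\item[(i)] For $s,\beta>0$ and $R<r_0$ there is $C$ such that
$|k_s(g\exp(iY))|\le Ce^{-\beta|g|}$ whenever $|Y|\le R$.
\item[(ii)] The map $X\mapsto k(\exp(X)\,\cdot)$ extends to a bounded
holomorphic map from a ball about $0$ in $\fg_\C$ to $\im\CH_t$.
\item[(iii)] For every $M$, the $M$-jets at $\1$ of the translates $\tau(g)k$
span the space of all $M$-jets.
\end{enumerate}
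\end{lem}

\begin{proof}
(i) Let $R<R'<r_0$ and let $\omega\in\fg$ be a unit vector. By \eqref{tube} the
function $\zeta\mapsto k_s(g\exp(\zeta\omega))$ is bounded on the disk
$|\zeta|<R'$, uniformly in $g$ and $\omega$. On the real diameter it is
$O(e^{-c|g|^2})$. Now apply the two-constants theorem.

(ii) The function $k(\exp(X)\,\cdot)$ is the transform of
$g\mapsto k_t(\exp(X)g)=k_t(g^{-1}\exp(-X))$. By (i) the latter extends
holomorphically in $X$ with values in $L^2(G)$.

(iii) Otherwise there is a left-invariant differential operator $P\ne0$ with
$Pk=0$. Then $P$ annihilates $e^{2t\Delta}L^2(G)$. By the spectral theorem this
space is dense in the space of smooth vectors, so $P=0$, a contradiction.
\end{proof}

\subsection{Weighted Bergman spaces}\label{ss:bergman}

By a {\it complexification} of $G$ we mean a connected complex manifold
$\Xi\supset G$ together with a local biholomorphism $\Xi\to G_\C$ extending
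$\iota$. No action of $G$ on $\Xi$ is required. We say that $\im\CH_t$ {\it is
a weighted Bergman space} if there are a complexification $\Xi$ and a positive
Radon measure $\mu$ on $\Xi$ such that restriction to $G$ is a bijection
\begin{equation}\label{berg}
\CO(\Xi)\cap L^2(\mu)\longrightarrow e^{t\Delta}L^2(G)\,.
\end{equation}

\begin{lem}\label{lem:norm}
If \eqref{berg} is a bijection, then $\im\CH_t$ embeds continuously in
$\CO(\Xi)$, and $\mu$ can be chosen so that $\|\cdot\|_{L^2(\mu)}$ and
$\|\cdot\|_t$ are equivalent norms.
\end{lem}

\begin{proof}
Compact convergence together with the seminorm of $L^2(\mu)$ makes the left
side of \eqref{berg} a Fr\'echet space. On both sides convergence implies
pointwise convergence on $G$. So the bijection has a closed graph and is an
isomorphism. In particular, for some compact set $E\subset\Xi$,
$$c\|F\|_{L^2(\mu)}\le\|F\|_t\le C\big(\|F\|_{L^2(\mu)}+\sup\nolimits_E|F|\big)\,.$$
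Now add to $\mu$ a smooth, compactly supported, non-negative density which is
positive near $E$.
\end{proof}

\section{A Bernstein inequality for products of heat kernels}

For $b\in L^\infty(G\times G)$ define
$$w_b(g)=\int_G\int_Gb(g_1,g_2)\,k(g_1^{-1}g)\,k(g_2^{-1}g)\,dg_1\,dg_2\,.$$
We will show that if the image is a Bergman space, then $w_b$ can oscillate at
frequency $\xi$ only with amplitude $O(e^{-c\xi^2})\|b\|_\infty$.

\subsection{Tools from complex analysis}\label{ss:tools}

We need two classical results.

(a) The common domain of existence of finitely many holomorphic germs at a
point of a Stein manifold is a Stein Riemann domain over that manifold
(Cartan--Thullen, Oka, Docquier--Grauert \cite{DG}).

(b) Let $D$ be a connected Stein manifold of dimension $N$, and let $dV$ be the
measure defined by a nowhere vanishing holomorphic $N$-form. Let
$\varphi\not\equiv-\infty$ be plurisubharmonic on $D$. Suppose that
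$\varphi-c|z|^2$ is plurisubharmonic on a coordinate ball, and that $\theta$ is
smooth with compact support in this ball. Then the equation
$\bar\partial v=\bar\partial\theta$ has a solution on $D$ with
$$\int_D|v|^2e^{-\varphi}\,dV\le\frac{C_N}{c}
\int_D|\bar\partial\theta|^2e^{-\varphi}\,dV\,,$$
provided the right side is finite. This is H\"ormander's estimate for
$(N,1)$-forms, in the form of \cite[Th\'eor\`eme 5.1]{D}.

Using (b) with a logarithmic pole, in order to find a holomorphic function of
prescribed size, is the method of H\"ormander and Bombieri.

\subsection{The inequality}

\begin{thm}\label{thm:bern}
Suppose that $\im\CH_t$ is a weighted Bergman space, and let $\Omega$ be a
left-invariant differential operator of order at most two. Then there is $C$
such that
$$\|\Omega w_b\|_\infty\le C\,\|w_b\|_\infty\,\log\frac e{\|w_b\|_\infty}$$
whenever $\|b\|_\infty\le1$ and $w_b\ne0$.
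\end{thm}

\begin{proof}
Take $\Xi$ and $\mu$ as in Lemma \ref{lem:norm}. All constants below are
independent of $b$.

Fix holomorphic coordinates $z$ near $\1$. By Lemma \ref{lem:k}(iii) there are
translates $F_1,\dots,F_n$ of $k$ whose $4N$-jets at $p$ form a basis of all
$4N$-jets, for every $p$ in a compact neighborhood of $\1$. Put
$m=(\sum_i|F_i|^2)^{1/2}$. As the $F_i$ generate all $1$-jets, $m>0$ and
$\log m$ is strictly plurisubharmonic on this neighborhood. For $|\alpha|=4N$
let $F_{\alpha,p}$ be the combination of the $F_i$ with jet $(z-p)^\alpha$ at
$p$, and put $m_p=(\sum_\alpha|F_{\alpha,p}|^2)^{1/2}$. Uniformly in $p$,
\begin{equation}\label{pole}
m_p\le Cm\quad\text{everywhere},\qquad
m_p(z)\asymp|z-p|^{4N}\quad\text{near }p\,.
\end{equation}
Fix $\eps<r_0/3$ so small that $\{\exp(iY):|Y|\le3\eps\}$ lies in the interior
of the neighborhood.

\smallskip
{\it Step 1. Convexity.} By Lemma \ref{lem:k}(i), $w=w_b$ extends
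holomorphically to $\Xi_{3\eps}$, with $|w|\le C$. Let
$$\sigma(s)=\sup\{|w(g\exp(is\omega))|:g\in G,\ |\omega|=1\},\qquad
\sigma=\sigma(0)\le1,\qquad L=\log(e/\sigma)\,.$$
For bounded $L$ the theorem follows from Cauchy's estimates, so we assume that
$L$ is large. By the three lines theorem $\log\sigma(s)$ is convex. It is even,
hence non-decreasing for $s\ge0$, and its total increase is at most $CL$.
Therefore
\begin{equation}\label{conv}
\sigma(s+\eps/L)\le C\sigma(s)\qquad(0\le s\le\eps)\,.
\end{equation}
It suffices to prove
\begin{equation}\label{goal}
\sigma(\eps)\le e^{C\sqrt L}\,\sigma\,.
\end{equation}
Indeed, convexity then gives $\sigma(\eps/\sqrt L)\le C\sigma$, and Cauchy's
estimates on balls of radius $c/\sqrt L$ give
$\|\Omega w\|_\infty\le CL\sigma$.

After a left translation of $b$ there is a point $p=\exp(iY)$, $|Y|=\eps$, with
$|w(p)|\ge\sigma(\eps)/2$. By \eqref{conv} and Cauchy's estimates,
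$|w|\ge\sigma(\eps)/4$ on a coordinate ball $B$ of radius $c/L$ about $p$.

\smallskip
{\it Step 2. Truncation.} Define $w'$ like $w$, but integrate only over
$|g_1|,|g_2|\le L$. If $|g_1|>L$, then $|g_1^{-1}g|\ge L-|g|$. So Lemma
\ref{lem:k}(i) yields
$$|(w-w')(g\exp(iY))|\le Ce^{2|g|-2L}\le C\sigma^2e^{2|g|}\qquad(|Y|<3\eps)\,.$$
As $L$ is large, it follows that
\begin{equation}\label{trunc}
|w'|\ge\sigma(\eps)/8\ \text{ on }B\,,\qquad
|w'(g\exp(iY))|\le C\sigma e^{2|g|}\ \text{ for }|Y|\le\eps/L\,.
\end{equation}
By Lemma \ref{lem:norm}, $w'$ also extends holomorphically to $\Xi$.

Let $D$ be the common domain of existence over $G_\C$ of the germs of
$w',F_1,\dots,F_n$ at $\1$. It is Stein by \ref{ss:tools}(a). Both $\Xi$ and
$\Xi_{3\eps}$ map to $D$ over $G_\C$, and the two maps agree on $G$. Let $dV$
be the measure on $D$ defined by a right-invariant holomorphic $N$-form on
$G_\C$.

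\smallskip
{\it Step 3. An approximate root.} On $D$ put
$$\varphi=\tfrac12\big(\log|w'|+\log m+\log m_p\big),\qquad
\Phi=|w'|^{1/2}m\,.$$
Then $e^\varphi\le C\Phi$ and $\Phi\le|w'|+m^2$. Choose
$\theta\in C_c^\infty(B)$ with $0\le\theta\le1$, with $\theta=1$ on the
concentric ball of half the radius, and with $|\bar\partial\theta|\le CL$. By
\eqref{pole} and \eqref{trunc},
$$\int_D|\bar\partial\theta|^2e^{-\varphi}\,dV\le CL^2\sigma(\eps)^{-1/2}\,.$$
Take $v$ from \ref{ss:tools}(b). It is holomorphic near $p$, where
$e^{-\varphi}\ge c|z-p|^{-2N}$ is not integrable, so $v(p)=0$. Thus
$u=\theta-v$ is holomorphic on $D$, and
\begin{equation}\label{root}
u(p)=1\,,\qquad J:=\int_D|u|^2\,\Phi^{-1}\,dV\le CL^2\sigma(\eps)^{-1/2}\,.
\end{equation}

\smallskip
{\it Step 4. The root lies in the image.} For $X\in\fg$ we have
$$k(g^{-1}\exp(X)\,\cdot)=\tau(g)\big[k(\exp(\Ad(g^{-1})X)\,\cdot)\big]\,.$$
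Let $\delta=e^{-CL}$ with $C$ large, and let $|g|\le L$. By Lemma
\ref{lem:k}(ii) the left side extends to a holomorphic family
$k_{g,Z}\in\im\CH_t$, defined for $Z\in\fg_\C$ with $|Z|<2\delta$, and
$\|k_{g,Z}\|_t\le C$. The mean value inequality in $Z$ gives
\begin{equation}\label{max}
\int_\Xi\,\sup_{|Z|\le\delta}|k_{g,Z}(z)|^2\,d\mu(z)\le C\qquad(|g|\le L)\,.
\end{equation}
The Taylor coefficients of $k_{g,Z}$ at $Z=0$ are right-invariant derivatives
of $\tau(g)k$. This holds on $G$, and hence on $\Xi$. So for $z\in\Xi$ the
function $Z\mapsto k_{g,Z}(z)$ continues the germ of
$Z\mapsto(\tau(g)k)(\exp(Z)z)$.

Consequently the germs of $w',F_1,\dots,F_n$ at $z$ continue to the ball
$\{\exp(Z)z:|Z|<2\delta\}$, which therefore lifts injectively to $D$. Since
$dV$ is right-invariant, it is comparable to $dZ$ on this ball, uniformly in
$z$. By the mean value inequality,
$$|u(z)|^2\le C\delta^{-2N}J\,\sup_{|Z|\le\delta}\,(|w'|+m^2)(\exp(Z)z)\,.$$
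By \eqref{max} and the Cauchy--Schwarz inequality, the $\mu$-integral of the
supremum is at most $C+C\operatorname{vol}\{|g|\le L\}^2\le e^{CL}$. Also
$J\le e^{CL}$, because $\sigma(\eps)\ge\sigma$. Hence
$u\in\CO(\Xi)\cap L^2(\mu)$, and our hypothesis gives
\begin{equation}\label{big}
u\in\im\CH_t\,,\qquad\|u\|_t\le e^{CL}\,.
\end{equation}

\smallskip
{\it Step 5. The size of the root on $G$.} For $g\in G$ apply the mean value
inequality on the left translate by $g$ of the coordinate ball of radius $c/L$
about $\1$. This ball lies in $\Xi_{\eps/L}$ and maps injectively to $D$. On it
the density of $dV$ is at least $ce^{-C|g|}$. By \eqref{trunc} and Lemma
\ref{lem:k}(i), $\Phi\le C_\beta\sigma^{1/2}e^{-\beta|g|}$ there, for every
$\beta$. Taking $\beta$ large and integrating over $g$, we get
\begin{equation}\label{small}
\|u\|_{L^2(G)}^2\le CL^{2N}J\sigma^{1/2}
\le CL^{2N+2}\big(\sigma/\sigma(\eps)\big)^{1/2}\,.
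\end{equation}
On the other hand, apply \eqref{tube} and split the spectrum of $\Lambda$ at a
large number $\nu$. This gives
$$1=|u(p)|\le C\|e^{C\Lambda}u\|_2
\le Ce^{C\nu}\|u\|_{L^2(G)}+Ce^{-t\nu^2/2}\|u\|_t\,.$$
If $\nu$ is a large multiple of $\sqrt L$, the last term is at most $1/2$ by
\eqref{big}. Hence $\|u\|_{L^2(G)}\ge e^{-C\sqrt L}$. Together with
\eqref{small} this proves \eqref{goal}.
\end{proof}

\section{Confinement and the uncertainty principle}

On the Heisenberg group, a solution of the heat equation with a large central
frequency can remain under a narrow Gaussian. We show that a similar effect
occurs on every group not of motion type, and that it is incompatible with
Theorem \ref{thm:bern}.

\subsection{Confining functions}

Let $\fq$ be a quotient of $\fg$, with the quotient inner product. Let $Q$ be
the corresponding simply connected group and $\pi:G\to Q$ the projection. A
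smooth function $x:Q\to\R$ will be called {\it confining} if there are an
abelian subalgebra $\fa\subset\fq$ and $\lambda\in\fa^*$ with the following
properties.
\begin{enumerate}
\item[(C1)] The exponential maps $\fa$ homeomorphically onto a closed subgroup
$A$. The function $x$ is left $A$-invariant, and its left-invariant derivatives
of order one and two are bounded.
\item[(C2)] For every $y\in Q$ there is $Z\in\fa$ with $|\Ad(y^{-1})Z|\le1$ and
$\lambda(Z)\ge x(y)$.
\item[(C3)] There are a left-invariant operator $\Omega$ of order two and
numbers $\chi(\xi)$ with $|\chi(\xi)|\ge\xi^2$, such that for all $\xi\in\R$
and $y'\in Q$ the function $y\mapsto e^{i\xi x(y'y^{-1})}$ is an eigenfunction
of $\Omega$ with eigenvalue $\chi(\xi)$.
\end{enumerate}
Positive constant factors in the inequalities of (C2) and (C3) do not matter,
since $Z$, $\lambda$ and $\Omega$ can be rescaled.

The heat semigroup acts on functions on $Q$ by
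$$P_sf(y)=\int_Gf(y\pi(g))\,k_s(g)\,dg\,.$$
We denote its generator again by $\Delta$. Let $C_u(Q)$ be the space of bounded
functions on which right translation is continuous in the supremum norm, and
put $x_+=\max(x,0)$.

\begin{lem}\label{lem:conf}
Let $x$ be confining. For every $M>0$ there is a non-zero $f\in C_u(Q)$ with
$|P_{2t}f|\le Ce^{-Mx_+^2}$.
\end{lem}

\begin{proof}
Choose $\psi\in C^\infty(\R)$ with $\psi(a)=0$ for $a\le0$ and $\psi(a)=a^2$
for $a\ge1$. By (C1) there is $\kappa>0$ with
$\Delta e^{-M\psi(x)}\le\kappa^2(1+x_+^2)e^{-M\psi(x)}$. So
$h=e^{\kappa^2s-M\psi(x)}$ satisfies
$$\partial_sh\ge\Delta h-\kappa^2x_+^2h\,.$$
For a suitable $f_0\in C_c^\infty(Q)$ the function
$$f(y)=\int_\fa f_0(\exp(Z)y)\,e^{-i\kappa\lambda(Z)}\,dZ$$
is a non-zero element of $C_u(Q)$. As $x$ is bounded on its support, we may
assume that $|f|\le e^{-M\psi(x)}$.

Both $f$ and $F=P_sf$ are multiplied by $e^{i\kappa\lambda(Z)}$ under
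$y\mapsto\exp(Z)y$. Where $F\ne0$, write locally $F=|F|e^{i\vartheta}$. The
derivative of $\vartheta$ at $y$ along the left-invariant field $\Ad(y^{-1})Z$
is $\kappa\lambda(Z)$. Hence $|\nabla\vartheta|\ge\kappa x_+$ by (C2). As in
the proof of the diamagnetic inequality, it follows that
$$\partial_s|F|=\Delta|F|-|\nabla\vartheta|^2|F|
\le\Delta|F|-\kappa^2x_+^2|F|\,.$$
Thus $|F|-h$ is bounded above, is non-positive at $s=0$, and satisfies
$(\partial_s-\Delta)(|F|-h)\le0$ wherever it is positive.

Let $\ell\ge0$ be a smooth proper function on $Q$ with $|\Delta\ell|\le1$. One
obtains it by mollifying the distance on the right and rescaling. For
$\delta>0$ the function $|F|-h-\delta(\ell+2s)$ cannot have a positive maximum
on $Q\times[0,2t]$. Letting $\delta\to0$ gives $|F|\le h$.
\end{proof}

The next lemma is a one-sided form of Hardy's theorem \cite{Ha}, with the usual
proof.

\begin{lem}\label{lem:hardy}
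Let $\nu$ be a complex measure on $\R$ with $\int e^{Ma_+^2}\,d|\nu|(a)<\infty$
and $|\hat\nu(\xi)|\le Ce^{-c\xi^2}$. If $4cM>1$, then $\nu=0$.
\end{lem}

\begin{proof}
The function $h(\zeta)=e^{\zeta^2/4M}\int e^{-i\zeta a}\,d\nu(a)$ is
holomorphic in the upper half-plane and continuous on its closure. Since
$\eta a\le\eta^2/4M+Ma_+^2$ for $\eta\ge0$, we have
$|h(\xi+i\eta)|\le Ce^{\xi^2/4M}$. On $\R$ it has Gaussian decay.

For $\delta>0$ the function $h(\zeta)e^{i\delta\zeta^2}$ is bounded by $C$ on
the positive real axis, and on the part of the first quadrant where
$8M\delta\eta\ge\xi$. The remaining sector has opening less than $\pi/2$, so
the same bound holds there by the Phragm\'en--Lindel\"of principle. Let
$\delta\to0$, and treat the second quadrant in the same way. Then $h$ is
bounded in the half-plane and
$\int\log|h(\xi)|\,(1+\xi^2)^{-1}d\xi=-\infty$. Hence $h=0$.
\end{proof}

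\begin{prop}\label{prop:no}
If some quotient $Q$ carries a confining function, then $\im\CH_t$ is not a
weighted Bergman space.
\end{prop}

\begin{proof}
Suppose that it is. Let $dy$ be a right Haar measure on $Q$. Take
$f\in C_u(Q)$ and $f'\in L^1(Q)$ with $\|f\|_\infty\|f'\|_1\le1$. For
$\xi\in\R$ set
$$b(g_1,g_2)=\int_Qf(y\pi(g_1))\,f'(y\pi(g_2))\,e^{i\xi x(y)}\,dy\,.$$
Then $\|b\|_\infty\le1$. With $\Psi=P_{2t}f\cdot P_{2t}f'\in L^1(Q)$ we have
$$w_b(g)=\int_Q\Psi(y\pi(g))\,e^{i\xi x(y)}\,dy
=\int_Q\Psi(y)\,e^{i\xi x(y\pi(g)^{-1})}\,dy\,.$$
Lift $\Omega$ to $G$. By (C1) and (C3), $\Omega w_b=\chi(\xi)w_b$. So Theorem
\ref{thm:bern} gives $w_b=0$ or $\xi^2\le C\log(e/\|w_b\|_\infty)$. Evaluating
at $g=\1$, we find in both cases
$$\Big|\int_Q\Psi(y)\,e^{i\xi x(y)}\,dy\Big|\le e^{1-c\xi^2}\,,$$
where $c$ is independent of $f$ and $f'$.

Now choose $M>1/(4c)$ and take $f$ from Lemma \ref{lem:conf}. Lemma
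\ref{lem:hardy} applies to the push-forward of $\Psi\,dy$ under $x$. In
particular $\int_QP_{2t}f\cdot P_{2t}f'\,dy=0$ for all $f'$. By Subsection
\ref{ss:heat}, $P_{2t}$ has dense range in $L^1(Q)$ and is injective on
$C_u(Q)$. Hence $f=0$, a contradiction.
\end{proof}

\subsection{Existence of confining functions}

Call a real module {\it orthogonal} if it has an invariant inner product. If
$\fk$ is a compact Lie algebra and $V$ is an orthogonal $\fk$-module without
non-zero fixed vectors, then
\begin{equation}\label{coh}
H^1(\fk,V)=H^2(\fk,V)=0\,.
\end{equation}
This is Whitehead's argument: the Casimir element of an invariant inner product
on $\fk$ is invertible on $V$ and acts by zero on cohomology.

We also recall three facts about a Lie algebra $\fq$ with radical $\fr$ and
nilradical $\fn$. First, $[\fq,\fr]\subset\fn$. Second, $\fn$ acts trivially on
every irreducible subquotient of the adjoint module. Third, in the simply
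connected group, $\exp$ maps $\fn$ homeomorphically onto a closed subgroup.

\begin{prop}\label{prop:struct}
If $G$ is not of motion type, then some quotient $Q$ carries a confining
function.
\end{prop}

\begin{proof}
{\it Case 1. There is a non-compact simple quotient $\fq$.} Let $Q=N_0A_0K_0$
be an Iwasawa decomposition. Let $\alpha$ be the highest restricted root and
$Z_0\ne0$ a root vector for it. Then $Z_0$ is fixed by $\Ad(N_0)$. Put
$\fa=\R Z_0$, and put $x(y)=\alpha(H)$ for $y=n_0\exp(H)k_0$. We have
$$\Ad(y^{-1})Z_0=e^{-x(y)}\Ad(k_0^{-1})Z_0\,,$$
and $\Ad(K_0)$ is compact. So, up to an additive constant, $-x(y)$ is the
logarithm of a Euclidean norm of $\Ad(y^{-1})Z_0$. This gives (C1), and (C2)
holds with $Z=e^{x(y)}Z_0$.

The function $e^{i\xi x}$ is an eigenfunction of the Casimir operator, and the
eigenvalue has real part $-|\alpha|^2\xi^2$. The Casimir operator commutes with
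all translations and with inversion. This gives (C3).

\smallskip
From now on we may assume that the Levi factor of $\fg$ is compact. Let $V$ be
an irreducible subquotient of the adjoint module of a quotient $\fq$. The
radical acts on $V$ by mutually commuting intertwining operators, hence by real
or complex scalars. So $Q$ acts on $V$ by positive multiples of orthogonal
maps, for a suitable inner product.

\smallskip
{\it Case 2. The nilradical of some quotient has an irreducible subquotient $V$
which is not orthogonal.} After passing to a further quotient, $V$ is an
abelian ideal of $\fq$. Then $\Ad(y)|_V$ is $e^{x(y)}$ times an orthogonal map,
where $x:Q\to\R$ is a non-zero homomorphism vanishing on $\exp V$. Take
$\fa=V$. Conditions (C1)--(C3) hold with $Z=e^{x(y)}Z_0$ for a fixed
$Z_0\in V\setminus\{0\}$, and with $\Omega=\tilde X^2$, where $dx(X)=1$.

\smallskip
{\it Case 3. Case 2 does not occur, but the nilradical of some quotient is not
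a semisimple module.} This module has a non-split subquotient of length two.
After passing to a further quotient, we obtain ideals $V\subset V'\subset\fn$
of $\fq$ with these properties: $V$ and $V'/V$ are irreducible and orthogonal,
and $V$ has no invariant complement in $V'$.

Fix a linear complement $U$. All complements are graphs of elements of
$E=\Hom(U,V)$. So $Q$ acts on $E$, and it does so by affine isometries. There
is no fixed point, hence the orbit $y\mapsto y\cdot0$ is unbounded. Choose
$Y\in U$ and $\lambda\in V^*$ such that
$$x_0(y)=\lambda\big((y\cdot0)Y\big)=:\la e_0,y\cdot0\ra\qquad(e_0\in E)$$
is unbounded. The subalgebra $\fa=\R Y+V$ is abelian, since $\fn$ acts
trivially on $V$. Extend $\lambda$ by $\lambda(Y)=0$.

The vector $Z_y=Y+(y\cdot0)Y\in\fa$ is the unique element of $\Ad(y)U$
congruent to $Y$ modulo $V$. Thus $\Ad(y^{-1})Z_y$ lies in $U$, and it is
bounded because $V'/V$ is orthogonal. Also $\lambda(Z_y)=x_0(y)$. Since
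$\Ad(A)$ fixes $Z_y$, we have $Z_{ay}=Z_y$ for $a\in A$. The derivatives of
$x_0$ are bounded because the action is isometric. So $x_0$ satisfies (C1) and
(C2).

The normal subgroup $\exp\fn$ acts on $E$ by translations. Its translation
vectors form a subspace $E_1$, which is invariant under the linear part
$T_{y'}$ of every $y'\in Q$. Choose $Y_i\in\fn$ whose translation vectors $e_i$
form an orthonormal basis of $E_1$. Then
$$x_0\big(y'(y\exp(sY_i))^{-1}\big)=x_0(y'y^{-1})-s\la e_0,T_{y'}e_i\ra\,.$$
Hence $\sum_i\tilde Y_i^2$ multiplies $e^{i\xi x_0(y'y^{-1})}$ by
$-\xi^2|e_0'|^2$, where $e_0'$ is the projection of $e_0$ to $E_1$. If
$e_0'\ne0$, then $x_0$ is confining.

If $e_0'=0$, then $x_0$ is a coordinate of an orbit in $E/E_1$. The action on
$E/E_1$ factors through the compact Lie algebra $\fq/\fn$. Split $E/E_1$ into
the vectors fixed by all linear parts and their orthogonal complement. On the
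first summand $Q$ acts by translations. On the second it has a fixed point, by
\eqref{coh}. So $x_0$ differs by a bounded function from a homomorphism
$x_1:Q\to\R$, and $x_1\ne0$. Being bounded on $A$, $x_1$ vanishes there. For
large $C$ the function $x=x_1-C\le x_0$ satisfies (C1) and (C2), and (C3) holds
as in Case 2.

\smallskip
Suppose finally that none of the three cases occurs. Then the nilradical of
every quotient is an orthogonal module. A nilpotent skew-symmetric map is zero,
so the nilradical of $\fg$ is abelian. It equals $\fz\oplus V$, where $\fz$ is
central and $V$ is an ideal without non-zero fixed vectors.

Let $\fk=\fg/V$, with radical $\fr$. Then $[\fk,\fr]$ lies in the image of
$\fz$, so $[\fk,[\fk,\fr]]=0$. Thus $\fr$ is the nilradical of $\fk$, and $\fk$
acts on it by nilpotent skew-symmetric maps. Hence $\fr$ is central and $\fk$
is compact. By \eqref{coh} the extension splits. This gives \eqref{motion},
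contrary to the hypothesis.
\end{proof}

\section{The image of $\CH_t$ and its weight function}

We first identify the groups which admit a non-negative weight. Then we
construct a signed weight on every group and prove the main theorem.

\subsection{The groups with a non-negative weight}

\begin{thm}\label{thm:class}
For a simply connected Lie group $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is of motion type.
\item[(b)] There is a left-invariant metric such that, for every $t>0$, $\CH_t$
is unitary onto a Bergman space on $G_\C$ with a positive left-invariant
weight.
\item[(c)] For some left-invariant metric and some $t>0$, $\im\CH_t$ is a
weighted Bergman space in the sense of Subsection \ref{ss:bergman}.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (c). By Propositions \ref{prop:no} and \ref{prop:struct},
(c) implies (a).

That (a) implies (b) is essentially known (cf.\ \cite[Theorem 3.1]{Se}). Write
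$G=V\rtimes K$, where $K$ is the product of a vector group and a compact group
and acts orthogonally on $V$. The product of the Euclidean metric on $V$ and a
bi-invariant metric on $K$ is left-invariant. For this metric $\CH_t$ is the
tensor product of the transforms of the factors, and $G_\C=V_\C\times K_\C$ as
a complex manifold. By \cite{B,H1}, the transforms of $V$ and $K$ are unitary
onto Bergman spaces with positive left-invariant weights. The weight on $V_\C$
is a multiple of $e^{-|\operatorname{Im}v|^2/2t}$. It is also invariant under
rotations, so the product of the two weights is $G$-invariant.
\end{proof}

\begin{rem}
In a Lie algebra of the form \eqref{motion}, all eigenvalues of the adjoint
representation are purely imaginary, and the algebra is nilpotent only if it is
abelian. So the theorem excludes every non-abelian nilpotent or exponential
solvable group, as well as every non-compact semisimple group, whatever the
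metric. It also excludes the symmetric spaces of non-compact type, which are
isometric to solvable groups. Compare \cite[Remark 3.1 and Section 4]{KOS},
where an isometry with an invariant weight is ruled out for spaces of complex
type.
\end{rem}

\subsection{The weight function $W_t$}

Let $S$ be the unit sphere of $\fg$, with surface measure $d\omega$. Call a
function on $S\times\R$ {\it separated} if it is a finite sum of products
$p(\omega)h(\lambda)$ of real smooth functions. For a separated function $a$ of
compact support put
$$\check a(\omega,\lambda)=\int_\R a(\omega,s)\,e^{2s\lambda}\,ds\,.$$
We build the weight shell by shell, as in Runge's approximation method. The
important point is that the error made in each shell can be given a sign.

\begin{lem}\label{lem:shell}
Let $0\le R<R'$ and $\eps>0$. Let $h$ be separated, with factors of size
$O((1+|\lambda|)^me^{2R|\lambda|})$ for some $m$. Then there is a separated
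function $a$, compactly supported in $\{R<|s|<R'\}$, such that
$$0\le\check a(\omega,\lambda)-h(\omega,\lambda)\le\eps\cosh(2R'\lambda)
\qquad(\omega\in S,\ \lambda\in\R)\,.$$
\end{lem}

\begin{proof}
Fix $R''\in(R,R')$. Consider the Banach space of real continuous functions that
are $o(\cosh(2R''\lambda))$, with the weighted supremum norm. The functions
$\int a(s)e^{2s\lambda}ds$ with $a\in C_c^\infty(R,R'')$ are dense in it.
Indeed, a functional annihilating them is a measure $\nu$ with
$\int\cosh(2R''\lambda)\,d|\nu|<\infty$. The function
$s\mapsto\int e^{2s\lambda}d\nu(\lambda)$ is holomorphic for
$|\operatorname{Re}s|<R''$ and vanishes on $(R,R'')$. So $\nu=0$.

Approximating each factor of $h$, we find a separated $a'$, compactly supported
in $\{R<s<R''\}$, with $|\check a'-h|\le\frac\eps2\cosh(2R''\lambda)$. Let
$a''(s)\ge0$ be smooth and even, with integral one and compact support in
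$\{R''<|s|<R'\}$. Then
$\cosh(2R''\lambda)\le\check a''\le\cosh(2R'\lambda)$. So
$a=a'+\frac\eps2a''$ has the required properties.
\end{proof}

Fix $0<r\le r_0$ and radii $0=R_0<R_1<R_2<\cdots$ tending to $r$. For
$F\in\CO(\Xi_r)$ put
$$\phi_F(Y)=\int_G|F(g\exp(iY))|^2\,dg\,.$$
By \eqref{tube} there are constants $C_j$ with
\begin{equation}\label{Cj}
\int_S\phi_F(R_j\omega)\,d\omega\le C_j\|F\|_t^2\qquad(F\in\im\CH_t)\,.
\end{equation}
For a smooth vector $v$ define
$$T_j(v)=\sum_{l=0}^j\frac{(2t)^l}{l!}\,\la(-\Delta)^lv,v\ra\,.$$
By the spectral theorem, $T_j(v)$ increases to $\|f\|_2^2$ if
$v=e^{t\Delta}f$, and to $\infty$ if $v\notin e^{t\Delta}L^2(G)$.

By the Poincar\'e--Birkhoff--Witt theorem and polarization, the enveloping
algebra of $\fg$ is spanned by the powers $\omega^m$, $\omega\in S$. For fixed
$m$ their span is finite-dimensional, so it consists of the integrals
$\int_Sp(\omega)\omega^m\,d\omega$ with $p\in C^\infty(S)$. Hence there is a
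polynomial $p_j(\omega,\lambda)$ in $\lambda$, with coefficients in
$C^\infty(S)$, such that
\begin{equation}\label{Tj}
T_j(v)=\int_S\la p_j(\omega,i\,d\rho(\omega))v,v\ra\,d\omega
\end{equation}
for all smooth vectors $v$. As $T_j(v)$ is real and $i\,d\rho(\omega)$ is
symmetric, we may take $p_j$ real.

Define $a_1,a_2,\dots$ recursively, by applying Lemma \ref{lem:shell} with
$R=R_{j-1}$, $R'=R_j$, $\eps=1/(jC_j)$ and $h=p_j-\sum_{i<j}\check a_i$. The
locally finite sum $a=\sum_ja_j$ then satisfies
\begin{equation}\label{sand}
0\le\int_{-R_j}^{R_j}a(\omega,s)\,e^{2s\lambda}\,ds-p_j(\omega,\lambda)
\le\frac{\cosh(2R_j\lambda)}{jC_j}\qquad(j\ge1)\,.
\end{equation}
Finally, put $W_t=0$ on $G$ and
\begin{equation}\label{W}
W_t(g\exp(is\omega))=s^{1-N}\big(a(\omega,s)+a(-\omega,-s)\big)
\qquad(0<s<r,\ \omega\in S)\,.
\end{equation}
This function on $\Xi_r$ is real and left-invariant. It is smooth, since $a$
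vanishes near $s=0$, and it is bounded on each $K_j=\Xi_{R_j}$.

\subsection{Description of the image}

\begin{thm}\label{thm:main}
Let $G$ be a simply connected Lie group with a left-invariant metric. Let $t>0$
and $0<r\le r_0$; for nilpotent $G$ the choice $\Xi_r=G_\C$ is allowed. Let
$W_t$ be the weight \eqref{W}. Then for every $F\in\CO^2_{\rm loc}(\Xi_r)$ the
limit
$$\lim_{j\to\infty}\int_{K_j}|F(z)|^2\,W_t(z)\,dz$$
exists in $[0,\infty]$. It is finite if and only if $F\in\im\CH_t$. Moreover,
for all $f,f'\in L^2(G)$,
$$\la f,f'\ra=\lim_{j\to\infty}\int_{K_j}\CH_tf(z)\,\overline{\CH_tf'(z)}\,
W_t(z)\,dz\,.$$
\end{thm}

\begin{proof}
By \eqref{tube}, $\im\CH_t\subset\CO^2_{\rm loc}(\Xi_r)$. Let
$F\in\CO^2_{\rm loc}(\Xi_r)$ be arbitrary and put $v=F|_G$. Apply the mean
value inequality to $z\mapsto F(gz)$ and integrate over $g$. This shows that
$z\mapsto F(\cdot\,z)$ is a locally bounded, hence holomorphic, map from
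$\Xi_r$ to $L^2(G)$.

So $v$ is a smooth vector, and $\zeta\mapsto\rho(\exp\zeta\omega)v$ continues
holomorphically to the strip $|\operatorname{Im}\zeta|<r$. The modular factor
in $\rho$ has modulus one for imaginary $\zeta$. Let $\nu_\omega$ be the
spectral measure of the self-adjoint operator $i\,d\rho(\omega)$ at the vector
$v$. By the spectral theorem,
$$\phi_F(s\omega)=\int_\R e^{2s\lambda}\,d\nu_\omega(\lambda)\qquad(|s|<r)\,.$$
In polar coordinates, \eqref{W} gives
$$\int_{K_j}|F|^2\,W_t\,dz
=\int_S\int_{-R_j}^{R_j}a(\omega,s)\,\phi_F(s\omega)\,ds\,d\omega\,.$$
Integrate \eqref{sand} against the positive measure $\nu_\omega$, and then over
$S$. In view of \eqref{Tj} we obtain
\begin{equation}\label{final}
T_j(v)\le\int_{K_j}|F|^2\,W_t\,dz
\le T_j(v)+\frac1{jC_j}\int_S\phi_F(R_j\omega)\,d\omega\,.
\end{equation}
If $F\notin\im\CH_t$, then $T_j(v)\to\infty$, and so does the integral. If
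$F=\CH_tf$, then $T_j(v)\to\|f\|_2^2$, while the last term of \eqref{final} is
at most $\|f\|_2^2/j$ by \eqref{Cj}. The formula for the inner product follows
by polarization.
\end{proof}

\begin{cor}
Suppose that $G$ is not of motion type. Let $W$ be any real measurable weight,
bounded on each $K_j$, for which the conclusions of Theorem \ref{thm:main}
hold. Then $\int_{\Xi_r}|F|^2|W|\,dz=\infty$ for some $F\in\im\CH_t$. Outside
each $K_j$, the weight $W$ takes both signs on sets of positive measure.
\end{cor}

\begin{proof}
By \eqref{tube} there is a positive, continuous, left-invariant function $W_0$
on $\Xi_r$ with $\im\CH_t\subset L^2(W_0\,dz)$. Put $d\mu=(|W|+W_0)\,dz$. By
the assumption on $W$, every element of $\CO(\Xi_r)\cap L^2(\mu)$ lies in
$\im\CH_t$. If the first assertion failed, the two spaces would be equal,
contradicting Theorem \ref{thm:class}. If $W$ had constant sign outside some
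$K_j$, the first assertion would fail by monotone convergence.
\end{proof}

\section{Appendix: Square roots on the Heisenberg group}

On the $(2n+1)$-dimensional Heisenberg group $\HH$, with the metric of
\cite{KTX}, one can write down exact square roots inside the image. So the
surjectivity used in Step 4 of the proof of Theorem \ref{thm:bern} is not
needed. The result strengthens \cite[Theorem 6.2]{KTX}, which assumes an
invariant weight and equality of norms.

\begin{prop}
There is no positive measure $\mu$ on $\HH_\C$ for which $\|\cdot\|_{L^2(\mu)}$
and $\|\cdot\|_t$ are equivalent on $\im\CH_t$.
\end{prop}

\begin{proof}
Use coordinates $({\mathbf x},\xi)\in\R^{2n}\times\R$. For $\lambda\ne0$ the
Laguerre functions
$$\varphi_l({\mathbf x})=L_l^{n-1}\big(\tfrac12|\lambda||{\mathbf x}|^2\big)\,
e^{-|\lambda||{\mathbf x}|^2/4}$$
are orthogonal, with squared norms $(2\pi/|\lambda|)^n\binom{l+n-1}l$. The
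function $e^{i\lambda\xi}\varphi_l$ is an eigenfunction of $-\Delta$ with
eigenvalue $\lambda^2+(2l+n)|\lambda|$. For $a>0$ the generating function gives
$$e^{-a|{\mathbf x}|^2}=(1-q)^n\sum_{l\ge0}q^l\varphi_l({\mathbf x}),\qquad
q=\frac{4a-|\lambda|}{4a+|\lambda|}$$
(see \cite{T2} for these facts). Consider the entire functions
$$F_{a,\kappa}({\mathbf x},\xi)=e^{-a\,{\mathbf x}\cdot{\mathbf x}}
\int_{\kappa-\delta}^{\kappa+\delta}e^{i\lambda\xi}\,d\lambda\,.$$
Summing the binomial series, we find
$$\|F_{a,\kappa}\|_t^2=2\pi\int_{\kappa-\delta}^{\kappa+\delta}e^{2t\lambda^2}
\left(\frac{4\pi\lambda/\sinh2t\lambda}
{(\lambda\coth t\lambda-4a)(4a-\lambda\tanh t\lambda)}\right)^nd\lambda\,,$$
provided that the denominator is positive on the interval of integration.

Fix a small $\delta>0$ and let $4a\nearrow1/t$. For $\kappa=\pm1/t$ the norm
stays bounded, since $\tanh1<1<\coth1$. For $\kappa=0$ it is finite but tends
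to infinity, since $0\le\lambda\coth t\lambda-1/t=O(\lambda^2)$. However,
$F_{a,0}^2=F_{a,1/t}\,F_{a,-1/t}$ on $\HH_\C$. So every positive measure
satisfies
$$\|F_{a,0}\|_{L^2(\mu)}^2\le
\|F_{a,1/t}\|_{L^2(\mu)}\,\|F_{a,-1/t}\|_{L^2(\mu)}\,,$$
and the two norms cannot be equivalent.
\end{proof}

\end{document}
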